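\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\hZ}{\widehat{Z}}

\title[Pole orders and equivariant compactifications]{Pole orders and the
uniqueness of equivariant Fano compactifications of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang proved that a Fano manifold of Picard number 1 with smooth VMRT,
other than projective space, is an equivariant compactification of $\C^n$ in
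at most one way. They deduced this from the Cartan-Fubini type extension
theorem. We give a direct proof that needs no extension theorem. The pole
order of a polynomial along the boundary turns out to be its degree on a
general line whose direction lies in the VMRT. This gives a projective
embedding of the compactification written in terms of the VMRT alone.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and the words `open' and `general' refer to the
Zariski topology.

\begin{definition}\label{d.EC}
Let $G=\C^n$ be the vector group and let $X$ be a projective variety of
dimension $n$. An {\em EC-structure} on $X$ is an algebraic action
$A:G\times X\to X$ having a dense open orbit $O$. For each $x\in O$, the orbit
map $A(\cdot,x):G\to O$ is then biregular. Two EC-structures $A_1,A_2$ on $X$
are {\em isomorphic} if $\Phi\circ A_1=A_2\circ(F\times\Phi)$ for some
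$F\in{\rm GL}(G)$ and some $\Phi\in{\rm Aut}(X)$.
\end{definition}

Hassett and Tschinkel \cite{HT} found that $\BP^n$ carries several
non-isomorphic EC-structures as soon as $n\geq 2$. A smooth quadric carries
only one, by Sharoyko \cite{S}, and Arzhantsev and Sharoyko \cite{AS} asked
what happens for Grassmannians. Fu and Hwang settled this with the following
general result, Theorem 1.2 of \cite{FH14}. The case of flag varieties was
treated independently by Devyatov \cite{D}.

\begin{theorem}\label{t.main}
Let $X\not\cong\BP^n$ be an $n$-dimensional Fano manifold of Picard number 1.
Suppose that, for some family of minimal rational curves on $X$, the VMRT
$\sC_x\subset\BP T_x(X)$ at a general point $x$ is smooth. Then any two
EC-structures on $X$ are isomorphic.
\end{theorem}

The definition of the VMRT is recalled in Section 2. A projective manifold of
Picard number 1 covered by lines is Fano, and a covering family of lines has
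smooth VMRT at a general point (Proposition 1.5 of \cite{Hw}). So, as noted in
\cite{FH14}, the theorem has the following consequence.

\begin{corollary}
A submanifold $X\subset\BP^N$ of Picard number 1, covered by lines and not
isomorphic to a projective space, has at most one EC-structure up to
isomorphism.
\end{corollary}

The proof in \cite{FH14} matches the VMRT's on the two open orbits by a linear
map. The main work, that of extending this map to $X$, is done by the
Cartan-Fubini type extension theorem of Hwang and Mok \cite{HM}, which rests
on a study of differential systems and on analytic continuation along chains
of rational curves. To apply it, Fu and Hwang also invoke the characterization
of projective space by Cho, Miyaoka and Shepherd-Barron \cite{CMS}.

The purpose of this note is to prove Theorem \ref{t.main} without either of
these results. We keep the linear map of \cite{FH14}. That it extends is
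immediate from the formula
\begin{equation}\label{e.main}
H^0(X,\sO(kD))=\{P\in\C[G] \ :\ \partial_v^{k+1}P=0
\mbox{ for all }[v]\in\sC_x\},\qquad k\geq 0,
\end{equation}
where $D=X\setminus O$, and $O$ and $T_x(X)$ are identified with $G$ by an
orbit map. We obtain \eqref{e.main} by counting poles on a single minimal
rational curve. Apart from the basic deformation theory of rational curves, the
only result quoted is the classical bound of Kobayashi and Ochiai on the index.

Several ingredients have antecedents. That minimal rational curves have degree
1 on $D$ and are closures of affine lines is in Proposition 5.4 of
\cite{FH20}, where the pole count also appears for linear forms. There these
facts are consequences of the extension theorem, whereas we prove them first
and directly. The idea that the Gauss map lets one recover the curves from
their VMRT comes from \cite{HM}. Our computation of the tangent spaces of the
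VMRT is a version of Proposition 1.4 of \cite{Hw}. Lemma \ref{l.gauss} is the
finiteness of the Gauss map, due to Zak \cite{Z}, and we include a short proof
with no claim of novelty. The smoothness of the VMRT is needed only in order
to apply that lemma.

\section{Proof of Theorem \ref{t.main}}

Let $X$ be an $n$-dimensional Fano manifold of Picard number 1. Fix a
{\em family of minimal rational curves} $\sK$, that is, an irreducible
component of ${\rm RatCurves}^n(X)$ whose members through a general point form
a nonempty projective scheme. The normalization $f:\BP^1\to X$ of a general
member satisfies
\begin{equation}\label{e.std}
f^*T(X)\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{q},\qquad p+q=n-1
\end{equation}
(\cite{K}, IV.2.9). In particular, $f$ is an immersion with normal bundle
$\sO(1)^p\oplus\sO^q$. Let $M\subset{\rm Hom}(\BP^1,X)$ be the set of all
birational parametrizations of members of $\sK$ that satisfy \eqref{e.std}. It
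is a smooth irreducible variety with $T_f(M)=H^0(\BP^1,f^*T(X))$, stable under
${\rm Aut}(\BP^1)$ and under any connected group acting on $X$. The evaluation
map $M\times\BP^1\to X$ is smooth, and a general $f\in M$ avoids any given
closed subset of codimension at least 2 (\cite{K}, II.1.7, II.3.5 and II.3.7).
By generic smoothness, a general $f\in M$ is also transversal to any given
reduced divisor.

Let $\sC\subset\BP T(X)$ be the closure of the set of tangent directions of
the maps $f\in M$ at $0\in\BP^1$. It is irreducible because $M$ is. Its fiber
$\sC_x$ over a general point $x$ is the {\em VMRT} (variety of minimal
rational tangents) of $\sK$ at $x$.

We will use the following result of Kobayashi and Ochiai \cite{KO}.

\begin{theorem}\label{t.KO}
If $-K_X\sim rD$ for an ample divisor $D$ and an integer $r\geq n+1$, then
$X\cong\BP^n$.
\end{theorem}

Now fix an EC-structure on $X$ and a point $x$ of its open orbit $O$. The
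orbit map identifies $O$ with the vector space $G$, and $T(O)$ with
$G\times G$. The constant vector fields on $O$ extend to $X$, since they
generate the action. As $\sC$ is $G$-invariant,
$$\sC|_O=G\times Z,\qquad\mbox{where } Z=\sC_x\subset\BP G,$$
and so $Z$ is irreducible. Write $\hZ\subset G\setminus\{0\}$ for the cone
over $Z$. We regard each $f\in M$ meeting $O$ as a $G$-valued rational function
of $t\in\BP^1$, whose poles are the points mapped outside $O$. By the
definition of $\sC$, and because $t$ can be rescaled, the map
\begin{equation}\label{e.jet}
M\dashrightarrow G\times\hZ,\qquad f\mapsto(f(0),f'(0))
\end{equation}
is dominant.

Since $O\cong\C^n$, the boundary $D=X\setminus O$ is a divisor whose
components form a basis of ${\rm Pic}(X)$. Thus $D$ is irreducible and ample.
For a nonzero polynomial $P\in\C[G]$, let $\nu(P)\geq0$ be its pole order
along $D$.

\begin{proposition}\label{p.pole}
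The curves in $\sK$ have degree 1 on $D$. Consequently,
\begin{itemize}
\item[(i)] $-K_X\sim(p+2)D$; and
\item[(ii)] given a nonzero $P\in\C[G]$, we have $\nu(P)=\deg(P\circ f)$ for a
general $f\in M$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a general $f\in M$, so that $f^*D$ is reduced. The rational 1-forms
$d(\lambda\circ f)$, $\lambda\in G^*$, generate a line bundle $L$ on $\BP^1$,
and we have an exact sequence of vector bundles
$$0\to R\to G^*\otimes\sO\to L\to0.$$
At a point of $f^{-1}(O)$, one of these forms is nonzero, because $f$ is an
immersion. At a point of $f^{-1}(D)$, one of them has a pole. Hence
$\Omega_{\BP^1}(f^*D)\subset L$.

The constant vector fields give a homomorphism from $G\otimes\sO$ to the
normal bundle of $f$. At a general $t$, its kernel is $\C f'(t)$, which is the
fiber of $L^*\subset G\otimes\sO$. It therefore induces an injection of sheaves
$R^*\to\sO(1)^p\oplus\sO^q$. So all line bundle summands of $R$ have degree at
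least $-1$, and $H^1(\BP^1,R)=0$. It follows that every global section of $L$
is of the form $d(\lambda\circ f)$, and thus has no residues. If $f^*D$
contained two points, then $\Omega_{\BP^1}(f^*D)$ would have a section with
nonzero residues. As $D$ is ample, $f^*D$ is exactly one point.

Now (i) follows from \eqref{e.std}. For (ii), write
${\rm div}(P)=H-\nu(P)D$, where $H$ is effective and does not contain $D$. A
general $f$ avoids $H\cap D$, so the polar divisor of $P\circ f$ is
$\nu(P)f^*D$.
\end{proof}

To make use of (ii), we have to know what the curves look like in $G$. This
requires one fact from projective geometry.

\begin{lemma}\label{l.gauss}
Let $Z\subset\BP G$ be a smooth irreducible projective variety and let
$\Gamma\subset Z$ be an irreducible projective curve. Suppose that $T_v(\hZ)$
is the same subspace $W\subset G$ for all $v$ in the cone
$\widehat\Gamma\subset\hZ$ over $\Gamma$. Then $Z=\BP W$.
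\end{lemma}

\begin{proof}
Choose a linear projection $G\to W$. Its restriction to $\hZ$ is \'etale on a
$\C^*$-stable neighborhood of $\widehat\Gamma$. On this neighborhood we can
differentiate with respect to linear coordinates of $W$, and each
differentiation lowers the degree of homogeneity by 1. So for $\lambda\in G^*$,
a partial derivative of $\lambda|_{\hZ}$ of order $m$ restricts on
$\widehat\Gamma$ to a section of $\sO_\Gamma(1-m)$, which must vanish if
$m\geq2$. Thus the Taylor series of the inclusion $\hZ\to G$ at a point
$v\in\widehat\Gamma$ has no terms of order $\geq2$. This means that the germ
of $\hZ$ at $v$ is that of $v+W=W$. As $Z$ is irreducible, $Z=\BP W$.
\end{proof}

\begin{proposition}\label{p.line}
Assume that $Z$ is smooth and $X\not\cong\BP^n$. Then the image of a general
$f\in M$ is the closure of the affine line $f(0)+\C f'(0)$, and
\eqref{e.main} holds.
\end{proposition}

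\begin{proof}
Let $\pi:f^*T(X)\to\sO^q$ be the projection in \eqref{e.std}. It sends global
sections to constants. Applying this to the constant vector fields, we see that
the linear map $\pi_t:G=T_{f(t)}(X)\to\C^q$ is the same for all
$t\in f^{-1}(O)$. Let $W\subset G$ be its kernel. Then $\dim W=p+1<n$, by
Proposition \ref{p.pole} (i) and Theorem \ref{t.KO}.

By \eqref{e.jet}, the map $g\mapsto g'(0)$ is a submersion from a dense open
subset of $M$ to $\hZ$. This subset contains the general map $f$, hence also
$f(\cdot+t)$ for all but finitely many $t\in\C$. For such $t$, viewing sections
of $f^*T(X)$ as $G$-valued rational functions, we get
$$T_{f'(t)}(\hZ)=\{s'(t)\ :\ s\in H^0(\BP^1,f^*T(X))\}=W.$$
To check the second equality, note that $\pi(s)$ is constant, so $s'(t)\in W$.
Conversely, $W$ is the fiber of $\sO(2)\oplus\sO(1)^p$ at $t$, and each vector
in this fiber is the derivative of a section vanishing at $t$.

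Suppose that $[f'(t)]\in Z$ is not constant. By continuity, Lemma
\ref{l.gauss} applies to the curve it traces, and gives $Z=\BP W$. A nonzero
linear form $\lambda$ vanishing on $W$ is then constant along every $g\in M$
meeting $O$. By Proposition \ref{p.pole} (ii), it has no pole on $X$, which is
absurd. So $[f'(t)]$ is constant, proving the first assertion.

Since $f$ is birational onto its image, Proposition \ref{p.pole} (ii) and the
dominance of \eqref{e.jet} now show that, for $P\neq0$,
$$\nu(P)=\deg_tP(y+tv)\qquad\mbox{for general }(y,v)\in G\times\hZ.$$
Hence $\nu(P)\leq k$ if and only if $\partial_v^{k+1}P=0$ for all $v\in\hZ$.
This is \eqref{e.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Given EC-structures $A_1$ and $A_2$ with boundaries $D_1$ and $D_2$, pick
$x\notin D_1\cup D_2$ and put $a_i=A_i(\cdot,x):G\to X$. After composing $A_2$
with a linear automorphism of $G$, we may assume that $a_1$ and $a_2$ have the
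same differential at $0$. Then the right hand side of \eqref{e.main} is the
same space of polynomials for both structures. Choose $k$ such that $kD_1$ and
$kD_2$ are very ample, and let $P_0,\ldots,P_N$ be a basis of this space. By
Proposition \ref{p.line}, the linear systems $|kD_i|$ give embeddings
$\iota_i:X\to\BP^N$ with
$$\iota_1\circ a_1=[P_0:\cdots:P_N]=\iota_2\circ a_2.$$
They have the same image, namely the closure of the image of $G$. So
$\Phi=\iota_2^{-1}\circ\iota_1$ is an automorphism of $X$ with
$\Phi\circ a_1=a_2$. For $g,h\in G$,
$$\Phi(A_1(g,a_1(h)))=a_2(g+h)=A_2(g,\Phi(a_1(h))).$$
As $a_1(G)$ is dense in $X$, the automorphism $\Phi$ carries $A_1$ to $A_2$.
\end{proof}

\begin{thebibliography}{FH20}

\bibitem[AS]{AS} I. Arzhantsev and E. Sharoyko, Hassett-Tschinkel
correspondence: modality and projective hypersurfaces, J. Algebra {\bf 348}
(2011), 217--232.

\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron,
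Characterizations of projective space and applications to complex symplectic
manifolds, Adv. Stud. Pure Math. {\bf 35} (2002), 1--88.

\bibitem[D]{D} R. Devyatov, Unipotent commutative group actions on flag
varieties and nilpotent multiplications, Transform. Groups {\bf 20} (2015),
21--64.

\bibitem[FH14]{FH14} B. Fu and J.-M. Hwang, Uniqueness of equivariant
compactifications of $\C^n$ by a Fano manifold of Picard number 1, Math. Res.
Lett. {\bf 21} (2014), 121--125; arXiv:1301.5486.

\bibitem[FH20]{FH20} B. Fu and J.-M. Hwang, Euler-symmetric projective
varieties, Algebr. Geom. {\bf 7} (2020), 377--389; arXiv:1707.06764.

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, Geometry of equivariant
compactifications of $\mathbb{G}_a^n$, Internat. Math. Res. Notices (1999),
no. 22, 1211--1230.

\bibitem[Hw]{Hw} J.-M. Hwang, Geometry of minimal rational curves on Fano
manifolds, ICTP Lect. Notes {\bf 6} (2001), 335--393.

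\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Cartan-Fubini type extension of
holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl.
{\bf 80} (2001), 563--575.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, Characterizations of complex
projective spaces and hyperquadrics, J. Math. Kyoto Univ. {\bf 13} (1973),
31--47.

\bibitem[K]{K} J. Koll\'ar, {\em Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) {\bf 32}, Springer, 1996.

\bibitem[S]{S} E. Sharoyko, The Hassett-Tschinkel correspondence and
automorphisms of a quadric, Sb. Math. {\bf 200} (2009), 1715--1729.

\bibitem[Z]{Z} F. L. Zak, {\em Tangents and secants of algebraic varieties},
Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
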